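\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[H\"ormander's estimate and concavity property]{H\"ormander's estimate, minimal $L^2$ integrals and concavity property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32D15 32U05 32W05}
\keywords{concavity, minimal $L^2$ integral, H\"ormander's estimate, Jonsson-Musta\c{t}\u{a}'s conjecture}

\begin{abstract}
Bao, Guan and Yuan proved that the minimal $L^2$ integrals on the sets $\{\psi-2\log|F|<\log r\}$, taken with respect to a module at a boundary point, are concave in $r$. They deduced a sharp effective form of a conjecture of Jonsson and Musta\c{t}\u{a}.

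We give a short proof of their concavity theorem. One orthogonal projection and one application of H\"ormander's estimate turn a competitor on a given sublevel set into competitors on a larger and on a smaller one, and this yields the inequality that defines concavity. The proof uses no twisted Bochner-Kodaira identity, no system of ODEs, no closedness of modules, and no minimizer, semicontinuity or derivative of the minimal integrals. We also recover the sharp effectiveness result.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Backgrounds and Motivations}
\

The strong openness property of multiplier ideal sheaves was proved by Guan-Zhou \cite{GZSOC}. They used it in \cite{GZeff} to prove a conjecture of Jonsson-Musta\c{t}\u{a} \cite{JM13} on the volumes of sublevel sets. Guan \cite{G16} then found that the minimal $L^2$ integrals on the sublevel sets of a plurisubharmonic function are concave in a suitable parameter. Bao-Guan-Yuan \cite{BGY} extended this concavity to modules at boundary points, and so obtained a sharp form of the conjecture without appeal to strong openness. For weights and for K\"ahler manifolds, which we do not consider, see \cite{GM,GMY,XZ}.

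The proof in \cite{BGY} follows the method of \cite{G16} and has three parts.
\begin{enumerate}
\item A sharp $\bar\partial$-estimate is derived from the twisted Bochner-Kodaira identity and a system of ODEs.
\item The modules at the boundary point are compared with ideals of holomorphic germs and shown to be closed under limits. This gives minimizers and semicontinuity.
\item The estimate is applied to a minimizer on a shell of width tending to zero. The result is a bound for a Dini derivative, which implies concavity.
\end{enumerate}
Another approach, in the spirit of Berndtsson-Lempert \cite{BL}, was taken by Nguyen-Wang \cite{NW} and, at boundary points, by Bao-Guan \cite{BG}. It rests on Berndtsson's convexity theorem or on optimal $L^2$ extension, and is used there to reprove sharp effectiveness results.

In this article we work on a shell of fixed width and compare three sublevel sets at once. Part (1) is replaced by H\"ormander's estimate and the sign of a $2\times2$ determinant. Parts (2) and (3) are no longer needed.

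\subsection{Concavity property}\label{sec:main}
\

Integrals are taken with respect to Lebesgue measure, and $A^2(X)$ is the space of square integrable holomorphic functions on $X$. As usual, a plurisubharmonic function is not identically $-\infty$ on any component of its domain.

We use the notation of \cite{BGY}. Let $D\subset\mathbb{C}^n$ be a pseudoconvex domain containing the origin $o$, let $F\in\mathcal{O}(D)$, and let $\psi$ be plurisubharmonic on $D$. Put
\[\Psi:=\min\{\psi-2\log|F|,0\},\]
with $\Psi:=0$ on $\{F=0\}$. Consider holomorphic functions on sets $\{\Psi<-t\}\cap V$, where $V$ is a neighborhood of $o$, and identify two of them when they agree on a smaller set of this form. The classes $f_o$ form an $\mathcal{O}_{\mathbb{C}^n,o}$-module $J(\Psi)_o$. For $p\ge0$, let $I(p\Psi)_o$ be the submodule of those $f_o$ with
\[\int_{\{\Psi<-t\}\cap V}|f|^2e^{-p\Psi}<+\infty\]
for some $t$ and $V$.

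\begin{Definition}
Let $f_o\in J(\Psi)_o$, and let $J$ be a submodule with $I(\Psi)_o\subset J\subset I(0\Psi)_o$. A function $h\in\mathcal{O}(\{\Psi<-t\})$ is a \textbf{competitor} if $(h-f)_o\in J$. For $t\ge0$, the \textbf{minimal $L^2$ integral} is
\[G(t;\Psi,J,f):=\inf\left\{\int_{\{\Psi<-t\}}|h|^2: h\text{ is a competitor on }\{\Psi<-t\}\right\}.\]
\end{Definition}

The following is the main theorem of \cite{BGY}.

\begin{Theorem}[{\cite[Theorem 1.6]{BGY}}]\label{thm:main}
Suppose that $G(t_0;\Psi,J,f)<+\infty$ for some $t_0\ge0$. Then $r\mapsto G(-\log r;\Psi,J,f)$ is finite and concave on $(0,1]$, and $G(t;\Psi,J,f)\to0$ as $t\to+\infty$.
\end{Theorem}

We deduce it from the following estimate, in which neither $o$ nor $J$ appears.

\begin{Proposition}\label{p:three}
Let $\Phi$ be plurisubharmonic on a pseudoconvex open set $Y\subset\mathbb{C}^n$, and put $\Omega_r:=\{\Phi<\log r\}$. Let $0<a<b<c$. For every $h\in A^2(\Omega_b)$ there is $g\in\mathcal{O}(\Omega_c)$ such that
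\begin{equation}\label{eq:three}
\frac1{c-a}\int_{\Omega_c\setminus\Omega_a}|g|^2+\frac{2a}{c-b}\int_{\Omega_a}|g-h|^2e^{-\Phi}\le\frac1{b-a}\int_{\Omega_b\setminus\Omega_a}|h|^2.
\end{equation}
\end{Proposition}

The second term on the left has two uses. Its finiteness makes $g$ a competitor whenever $h$ is one. Its size lets us write $h$ on $\Omega_a$ as a convex combination of $g$ and a third competitor, with control of the norms.

Several ingredients of the proof come from earlier work. Multiplying a minimal solution by a function, so that H\"ormander's estimate applies to it with another weight, is a device of Berndtsson-Charpentier \cite{BC}. Chen \cite{Chen} used it to prove the Ohsawa-Takegoshi theorem, and B{\l}ocki \cite{Bl13} to obtain the optimal constant. Weights given by successive integrals appear in the solution of the ODEs of Guan-Zhou \cite{GZext}, and our cut-off $Q$ is a variant of the one in \cite{GZeff,G16,BGY}. The contribution of this article is the three-level estimate \eqref{eq:three}, its proof by the Hermitian form of Lemma \ref{l:form}, and the direct passage from it to concavity.

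\subsection{Applications}
\

For $h\in\mathcal{O}(D)$, let $c_o^h(\psi)$ be the supremum of those $\tau\ge0$ for which $|h|^2e^{-2\tau\psi}$ is integrable near $o$. Given $f\in\mathcal{O}(D)$ with $c_o^{fF}(\psi)<+\infty$, put
\[\Psi_1:=\min\{2c_o^{fF}(\psi)\psi-2\log|F|,0\},\qquad I_+(\Psi_1)_o:=\bigcup_{p>1}I(p\Psi_1)_o.\]

\begin{Theorem}[{\cite[Theorem 1.7]{BGY}}]\label{thm:JM}
For every $r\in(0,1]$,
\[\frac1{r^2}\int_{\{c_o^{fF}(\psi)\psi-\log|F|<\log r\}}|f|^2\ge G(0;\Psi_1,I_+(\Psi_1)_o,f)>0.\]
\end{Theorem}

The case $f\equiv1$ gives the conjecture of Jonsson-Musta\c{t}\u{a}. We prove Theorem \ref{thm:JM} in Section \ref{sec:JM}, again without strong openness. That section is not needed for Theorem \ref{thm:main}.

\section{Preparations}

\subsection{$L^2$ methods}\label{sec:L2}
\

We use H\"ormander's estimate in the following form.

\begin{Lemma}[H\"ormander \cite{H65}, see also \cite{De82,Bl05}]\label{l:H}
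Let $X\subset\mathbb{C}^n$ be a pseudoconvex open set, and let $\phi\in C^{1,1}_{\mathrm{loc}}(X)$ be plurisubharmonic. Let $v$ be a $\bar\partial$-closed $(0,1)$-form and $M\ge0$ a function, both measurable and locally bounded, such that
\[i\,\bar v\wedge v\le M\,i\partial\bar\partial\phi\quad\text{a.e.},\qquad\int_XMe^{-\phi}<+\infty.\]
Then $\bar\partial u=v$ has a solution with $\int_X|u|^2e^{-\phi}\le\int_XMe^{-\phi}$.
\end{Lemma}

For smooth strictly plurisubharmonic $\phi$, the pointwise hypothesis reads $|v|^2_{i\partial\bar\partial\phi}\le M$, and this is the textbook statement \cite[Chapter VIII, \S6]{Demaillybook}. The Appendix recalls the routine reduction to that case.

We also use the usual smoothing. Let $\Phi$ be plurisubharmonic on a pseudoconvex open set $Y$, and exhaust $Y$ by pseudoconvex open sets $X_1\Subset X_2\Subset\cdots$. Put $\Phi_j:=\Phi*\rho_{\epsilon_j}+\delta_j$, where $\rho_\epsilon$ is a radial mollifier and $\epsilon_j,\delta_j>0$ tend to $0$ fast enough. Then $\Phi_j$ is smooth and plurisubharmonic near $\overline{X_j}$, and
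\begin{equation}\label{eq:smooth}
\Phi_j>\Phi\ \text{ on }\overline{X_j},\qquad\Phi_j\to\Phi\ \text{ pointwise on }Y.
\end{equation}
If $\Phi<\log c$ on $Y$, a small $\delta_j$ also gives $\Phi_j<\log c$ on $\overline{X_j}$.

\subsection{The weights}
\

Fix $0<a<b<c$. For $0<s<c$, put
\[P(s):=\min\Big\{1,\frac{c-s}{c-a}\Big\},\qquad Q(s):=\min\Big\{1,\frac{\max\{b-s,0\}}{b-a}\Big\},\]
\[H(s):=\int_s^c\big(P(\sigma)-Q(\sigma)\big)\frac{d\sigma}{\sigma}.\]
Then $P\ge Q\ge0$, and $P$ and $H$ are positive. On $(0,a]$ we have $P=Q=1$ and $H=H(a)$. On $[a,c)$ the right derivatives of $P$ and $Q$ are $-\alpha$ and $-\beta$, where
\[\alpha:=\frac1{c-a},\qquad\beta:=\frac1{b-a}\,\mathbb{I}_{\{s<b\}}.\]
Since $s/\sigma\le1$ in the integral defining $sH(s)$, we have
\begin{equation}\label{eq:H}
sH\le\int_s^c(P-Q)\,d\sigma=\frac{(c-a)P^2-(b-a)Q^2}2\qquad(a\le s<c).
\end{equation}
In particular,
\begin{equation}\label{eq:Ha}
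\frac1{H(a)}\ge\frac{2a}{c-b}.
\end{equation}

\begin{Lemma}\label{l:form}
For $a\le s<c$, the Hermitian form
\[B(x,y):=\frac{(Px_1-Qx_2)\overline{(Py_1-Qy_2)}}H-s\alpha\,x_1\bar y_1+s\beta\,x_2\bar y_2\]
on $\mathbb{C}^2$ is positive semidefinite.
\end{Lemma}

\begin{proof}
Its matrix is
\[\begin{pmatrix}P^2/H-s\alpha&-PQ/H\\-PQ/H&Q^2/H+s\beta\end{pmatrix}.\]
If $s\ge b$, then $Q=\beta=0$, and the remaining entry is positive by \eqref{eq:H}. If $s<b$, the lower right entry is positive, and the determinant
\[\frac{s\alpha\beta}H\Big((c-a)P^2-(b-a)Q^2-sH\Big)\]
is positive by \eqref{eq:H}.
\end{proof}

\section{Proofs of Proposition \ref{p:three} and Theorem \ref{thm:main}}

\subsection{Proof of Proposition \ref{p:three}}
\

\emph{Step 1: Smooth data.}
Let $X$ be a bounded pseudoconvex open set. Assume that $\Phi$ is smooth and plurisubharmonic near $\overline X$, that $s:=e^\Phi<c$ on $\overline X$, and that $h$ is holomorphic near $\overline X\cap\{s\le b\}$. We regard $P,Q,H,\beta,B$ as functions on $X$ through $s$, and set $h:=0$ where $s\ge b$. Then $Qh$ is bounded and locally Lipschitz, and $s,P,H$ are bounded above and below by positive constants.

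Let $g$ be the orthogonal projection of $Qh/P$ onto $A^2(X)$ with respect to the weight $P/s$. Thus
\[\int_X(Pg-Qh)\,\frac{\bar w}{s}=0\qquad\text{for all }w\in A^2(X).\]
Put
\[U:=\frac{Pg-Qh}H,\qquad e^{-\phi}:=\frac Hs.\]
The last identity says that $U\perp A^2(X)$ in $L^2(X,e^{-\phi})$. Hence $U$ has the least norm in this space among the solutions of $\bar\partial u=v$, where $v:=\bar\partial U$.

Write $\phi=\Phi+k(\Phi)$ with $k(x):=-\log H(e^x)$. Since $s\,dH/ds=-(P-Q)$, the function $k'=(P-Q)/H$ is nonnegative and locally Lipschitz. On $\{s<a\}$ we have $k''=0$ and $v=0$. On $\{s\ge a\}$, with $\mathbf{1}:=(1,1)$ and $\gamma:=(g,h)$, the chain rule gives
\begin{align*}
k''&=\frac{(P-Q)^2}{H^2}-\frac{s(\alpha-\beta)}H=\frac{B(\mathbf 1,\mathbf 1)}H,\\
v&=\left(\frac{(Pg-Qh)(P-Q)}{H^2}-\frac{s(\alpha g-\beta h)}H\right)\bar\partial\Phi=\frac{B(\gamma,\mathbf 1)}H\,\bar\partial\Phi
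\end{align*}
almost everywhere. (The corners at $s=a$ and $s=b$ do no harm, because $d\Phi=0$ a.e.\ on every level set of $\Phi$.) By Lemma \ref{l:form}, $k''\ge0$. So $\phi$ is plurisubharmonic, of class $C^{1,1}_{\mathrm{loc}}$, and
\[i\partial\bar\partial\phi\ge k''\,i\partial\Phi\wedge\bar\partial\Phi.\]
The Cauchy-Schwarz inequality $|B(\gamma,\mathbf 1)|^2\le B(\gamma,\gamma)B(\mathbf 1,\mathbf 1)$ now gives
\[i\,\bar v\wedge v\le M\,i\partial\bar\partial\phi,\qquad M:=\mathbb{I}_{\{s\ge a\}}\frac{B(\gamma,\gamma)}H.\]
By Lemma \ref{l:H} and the minimality of $U$,
\[\int_X|U|^2e^{-\phi}\le\int_{X\cap\{s\ge a\}}\frac{B(\gamma,\gamma)}s=\int_{X\cap\{s\ge a\}}\Big(|U|^2e^{-\phi}-\alpha|g|^2+\beta|h|^2\Big).\]
All these terms are integrable, so the integrals of $|U|^2e^{-\phi}$ over $\{s\ge a\}$ cancel. On $\{s<a\}$ we have $|U|^2e^{-\phi}=|g-h|^2e^{-\Phi}/H(a)$. Using \eqref{eq:Ha}, we obtain
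\begin{equation}\label{eq:X}
\begin{split}
&\frac1{c-a}\int_{X\cap\{s\ge a\}}|g|^2+\frac{2a}{c-b}\int_{X\cap\{s<a\}}|g-h|^2e^{-\Phi}\\
&\qquad\le\frac1{b-a}\int_{X\cap\{a\le s<b\}}|h|^2.
\end{split}
\end{equation}

\

\emph{Step 2: General data.}
The sublevel set $\Omega_c$ is pseudoconvex. Take $X_j$ and $\Phi_j$ for $\Omega_c$ as in Section \ref{sec:L2}, with $s_j:=e^{\Phi_j}<c$ on $\overline{X_j}$. By \eqref{eq:smooth}, $\overline{X_j}\cap\{s_j\le b\}\subset\Omega_b$. So Step 1 gives $g_j\in A^2(X_j)$ satisfying \eqref{eq:X} with $X_j,\Phi_j,s_j$ in place of $X,\Phi,s$.

The right-hand sides are at most $(b-a)^{-1}\int_{\Omega_b}|h|^2$. On $\{s_j<a\}$ we have $|g_j|^2\le2|h|^2+2a|g_j-h|^2e^{-\Phi_j}$. Hence $\int_{X_j}|g_j|^2$ is bounded, and a subsequence of $\{g_j\}$ converges locally uniformly to some $g\in\mathcal{O}(\Omega_c)$. By \eqref{eq:smooth}, $\mathbb{I}_{\{s_j<r\}}\to\mathbb{I}_{\Omega_r}$ pointwise for $r=a$ and $r=b$. Fatou's lemma on the left and dominated convergence on the right give \eqref{eq:three}.\qed

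\subsection{Proof of Theorem \ref{thm:main}}
\

First keep the general setting of Proposition \ref{p:three}. Put $\lambda:=(b-a)/(c-a)$, so that
\[b=\lambda c+(1-\lambda)a,\qquad\frac\lambda{1-\lambda}=\frac{b-a}{c-b}.\]
Multiply \eqref{eq:three} by $b-a$. Since $2ae^{-\Phi}\ge1$ on $\Omega_a$, we get
\begin{equation}\label{eq:lambda}
\lambda\int_{\Omega_c\setminus\Omega_a}|g|^2+\frac\lambda{1-\lambda}\int_{\Omega_a}|g-h|^2\le\int_{\Omega_b\setminus\Omega_a}|h|^2.
\end{equation}
On $\Omega_a$ define $g^*:=h-\frac\lambda{1-\lambda}(g-h)$. Then $h=\lambda g+(1-\lambda)g^*$, and
\[\lambda|g|^2+(1-\lambda)|g^*|^2=|h|^2+\frac\lambda{1-\lambda}|g-h|^2.\]
Integrating this identity over $\Omega_a$ and using \eqref{eq:lambda}, we obtain
\begin{equation}\label{eq:split}
\lambda\int_{\Omega_c}|g|^2+(1-\lambda)\int_{\Omega_a}|g^*|^2\le\int_{\Omega_b}|h|^2.
\end{equation}
Moreover, $g-h$ and $g^*-h$ belong to $L^2(\Omega_a,e^{-\Phi})$ by \eqref{eq:three}.

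Now return to Section \ref{sec:main}. If $F\equiv0$, the sublevel sets are empty and there is nothing to prove. Otherwise $Y:=D\setminus\{F=0\}$ is pseudoconvex, and $\Phi:=\psi-2\log|F|$ is plurisubharmonic on $Y$. For $r\le1$ we have $\Omega_r=\{\Psi<\log r\}$, and $\Psi=\Phi$ on this set. Write $m(r):=G(-\log r;\Psi,J,f)$.

Let $0<a<b<c\le1$, and let $h\in A^2(\Omega_b)$ be any competitor. The classes $(g-h)_o$ and $(g^*-h)_o$ lie in $I(\Psi)_o\subset J$, so $g$ and $g^*$ are competitors on $\Omega_c$ and $\Omega_a$. Taking the infimum over $h$ in \eqref{eq:split}, we get
\begin{equation}\label{eq:concave}
\lambda\,m(c)+(1-\lambda)\,m(a)\le m\big(\lambda c+(1-\lambda)a\big).
\end{equation}
This holds trivially if there is no such $h$.

By hypothesis, there is a square integrable competitor $h_0$ on $\Omega_{r_0}$, where $r_0:=e^{-t_0}$. For $r\le r_0$ we have $m(r)\le\int_{\Omega_r}|h_0|^2<+\infty$. This bound tends to $0$ as $r\to0$, because $\bigcap_r\Omega_r\subset\{\psi=-\infty\}$ has measure zero. For $c>r_0$, inequality \eqref{eq:concave} with $b=r_0$ gives $m(c)<+\infty$. Thus $m$ is finite on $(0,1]$, and \eqref{eq:concave} says that it is concave there.\qed

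\begin{Remark}
The only property of $J$ that was used is $J+I(\Psi)_o\subset J$.
\end{Remark}

\section{Proof of Theorem \ref{thm:JM}}\label{sec:JM}

Write $\tau:=c_o^{fF}(\psi)$, $I_+:=I_+(\Psi_1)_o$ and $G_0:=G(0;\Psi_1,I_+,f)$. Since $\tau<+\infty$, we have $F\not\equiv0$. Also $\tau>0$, because $e^{-\epsilon\psi}$ is integrable near $o$ for small $\epsilon>0$. Put $\Phi:=2\tau\psi-2\log|F|$ on $D\setminus\{F=0\}$.

\subsection{The lower bound}
\

For $r=1$ the bound holds because $f$ is a competitor. Let $r<1$; we may assume that $\int_{\{\Phi<2\log r\}}|f|^2<+\infty$. For $p>1$, apply \eqref{eq:split} to $p\Phi$, with $h=f$, $b=r^{2p}$ and $c=1$. Then $(g-f)_o\in I(p\Psi_1)_o\subset I_+$, so
\[\frac{r^{2p}-a}{1-a}\,G_0\le\int_{\{\Phi<2\log r\}}|f|^2\qquad(0<a<r^{2p}).\]
Let $a\to0$ and then $p\to1$.

\subsection{Positivity of $G_0$}
\

Here we condense the argument of \cite[Section 2.2]{BGY}. It uses the closedness of ideals \cite{GR}: if holomorphic functions converge uniformly on a neighborhood of $o$ and their germs lie in an ideal of $\mathcal{O}_{\mathbb{C}^n,o}$, then so does the germ of the limit.

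Fix a ball $V\Subset D$ centered at $o$, and put $Y:=V\setminus\{F=0\}$. Fix a smooth function $\chi:\mathbb{R}\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,+\infty)$. Below, $C$ denotes constants that are independent of $h$ and $j$.

Let $h\in A^2(\{\Phi<0\})$, with norm $\|h\|$. Take $X_j$ and $\Phi_j$ for $Y$ as in Section \ref{sec:L2}. Apply Lemma \ref{l:H} on $X_j$ with
\begin{gather*}
\phi=2\Phi_j+\log(1+e^{\Phi_j}),\qquad v=\bar\partial\big(\chi(\Phi_j)h\big),\\
M=\chi'(\Phi_j)^2(1+e^{\Phi_j})^2e^{-\Phi_j}|h|^2.
\end{gather*}
We obtain $w_j:=\chi(\Phi_j)h-u_j\in\mathcal{O}(X_j)$ with $\int_{X_j}|u_j|^2e^{-\phi}\le C\|h\|^2$. The $\Phi_j$ are locally uniformly bounded above, so Montel's theorem and Fatou's lemma give $w\in\mathcal{O}(Y)$ with
\[\int_Y\frac{|w-\chi(\Phi)h|^2}{e^{2\Phi}(1+e^\Phi)}\le C\|h\|^2.\]
In particular, $(w-h)_o\in I(2\Psi_1)_o\subset I_+$. The functions $|F|^2$ and $|F|^2e^\Phi=e^{2\tau\psi}$ are bounded on $Y$, hence so is $|F|^6e^{2\Phi}(1+e^\Phi)$. Therefore $\int_Y|F^3w|^2\le C\|h\|^2$. Being square integrable, $F^3w$ extends across $\{F=0\}$ to a holomorphic function on $V$.

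Suppose that $G_0=0$. Applying this construction to competitors $h_\nu$ with $\|h_\nu\|\to0$, we get $W_\nu\to0$ in $A^2(V)$ such that the germs of $W_\nu-F^3f$ lie in the ideal
\[\big\{(W,o)\in\mathcal{O}_{\mathbb{C}^n,o}:(W/F^3)_o\in I_+\big\}.\]
By closedness, the germ of $F^3f$ lies in it too, that is, $f_o\in I_+$. Since $e^{-\Phi}$ is bounded on each set $\{\Phi\ge-t\}$, it follows that $|f|^2e^{-p\Phi}$ is integrable near $o$ for some $p>1$. For $1<q<p$, write
\[|fF|^2e^{-2q\tau\psi}=\big(|f|^2e^{-q\Phi}\big)\cdot|F|^{-2(q-1)}.\]
Near $o$, the first factor is in $L^{p/q}$, and the second is in $L^{p/(p-q)}$ if $q$ is close to $1$. By H\"older's inequality the product is integrable near $o$, which contradicts the definition of $\tau$. Hence $G_0>0$.\qed

\section{Appendix}

\subsection{Reduction of Lemma \ref{l:H} to smooth weights}
\

Write $v=\sum v_kd\bar z_k$. The pointwise hypothesis says that the Hermitian matrix
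\[\begin{pmatrix}M&(v_k)\\(\bar v_j)&(\phi_{j\bar k})\end{pmatrix}\]
is positive semidefinite a.e., and convolution preserves this property. So the functions and forms
\[v_\epsilon:=v*\rho_\epsilon,\qquad M_\epsilon:=M*\rho_\epsilon,\qquad\phi_\epsilon:=\phi*\rho_\epsilon+\epsilon|z|^2\]
satisfy $\bar\partial v_\epsilon=0$ and $|v_\epsilon|^2_{i\partial\bar\partial\phi_\epsilon}\le M_\epsilon$.

Exhaust $X$ by pseudoconvex open sets $X_\nu\Subset X$. On $X_\nu$, as $\epsilon\to0$, we have $\phi_\epsilon\to\phi$ uniformly, and $M_\epsilon\to M$, $v_\epsilon\to v$ in $L^1$. For small enough $\epsilon_\nu\to0$, the smooth case therefore gives $u_\nu$ on $X_\nu$ with
\[\bar\partial u_\nu=v_{\epsilon_\nu},\qquad\int_{X_\nu}|u_\nu|^2e^{-\phi}\le\int_XMe^{-\phi}+\frac1\nu.\]
Extend $u_\nu$ by zero. Any weak limit point of $\{u_\nu\}$ in $L^2(X,e^{-\phi})$ is the required solution.\qed

\end{document}
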